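\documentclass{amsart}

\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\id}{\mathrm{id}}

\begin{document}

\title[Rigid and hereditarily non-stable $C^*$-algebras]{Rigid and hereditarily non-stable $C^*$-algebras with elementary essential composition series}
\author{Claude}
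\date{Autonomous unpublished manuscript}

\begin{abstract}
Ghasemi and Koszmider found a nonstable $C^*$-algebra with a composition series $(\I_\alpha)_{\alpha\leq\omega_1}$ in which each $\I_{\alpha+1}/\I_\alpha$ is an essential copy of $\K(\ell_2)$. We construct in ZFC $2^{\omega_1}$ such algebras, no two of them stably isomorphic, in whose quotients no two nonseparable subalgebras commute. So all stable subalgebras and all commutative subalgebras of their quotients are separable, which answers a question of Hida and Koszmider. Every multiplier of these algebras is a scalar, and every automorphism is the identity, modulo a separable ideal, and none of them is isomorphic to its opposite.

We also show that every uncountable ordinal which is the length of such a series, in particular every ordinal in $[\omega_1,\omega_2)$, is the length of the series of $2^{\omega_1}$ nonstable algebras. On the other hand, all algebras with such a series of length $\omega_1$ are Morita equivalent.
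\end{abstract}

\maketitle

\section{Introduction}

\begin{definition}[\cite{GK}]\label{def-series}
An elementary essential composition series of length $\beta$ for a $C^*$-algebra $\A$ is an increasing sequence of ideals $(\I_\alpha)_{\alpha\leq\beta}$ such that
\begin{enumerate}
\item[(a)] it starts at $\{0\}$, ends at $\A$, and each term with a limit index is the closure of the union of the earlier terms,
\item[(b)] for $\alpha<\beta$ the ideal $\I_{\alpha+1}/\I_\alpha$ of $\A/\I_\alpha$ is essential and isomorphic to $\K(\ell_2)$.
\end{enumerate}
We will often call it just a series.
\end{definition}

\begin{definition}
Two $C^*$-algebras $\A$ and $\B$ are stably isomorphic if $\A\otimes\K(\ell_2)\cong\B\otimes\K(\ell_2)$. If $\A\otimes\K(\ell_2)\cong\A$, then $\A$ is stable.
\end{definition}

A series of countable length forces stability. Ghasemi and Koszmider showed that a series of length $\omega_1$ does not (Theorem 1.3 of \cite{GK}). Our main result, which uses no axioms beyond ZFC, strengthens their theorem as follows.

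\begin{theorem}\label{main}
There is a family $(\A_\xi)_{\xi<2^{\omega_1}}$ of $C^*$-subalgebras of $\B(\ell_2)$, each with an elementary essential composition series of length $\omega_1$, such that the following hold for all nonzero quotients $\QQ$ of $\A_\xi$ and $\QQ'$ of $\A_\eta$.
\begin{enumerate}
\item Given nonseparable subalgebras $\B,\CC\subseteq\QQ$ and $\varepsilon>0$, there are projections $p\in\B$ and $q\in\CC$ with $\|pq-qp\|>1/2-\varepsilon$.
\item No nonseparable subalgebra $\B\subseteq\QQ$ is stable. In fact, every multiplier of $\B$ is a scalar modulo a separable ideal of $\B$.
\item Every automorphism of $\QQ$ is the identity modulo a separable ideal of $\QQ$.
\item If $\xi\neq\eta$, then $\QQ$ is not stably isomorphic to $\QQ'$. For all $\xi,\eta$, the algebra $\QQ$ is not stably isomorphic to the opposite algebra of $\QQ'$.
\end{enumerate}
\end{theorem}
\begin{proof}
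Take the family from Theorem \ref{family} and apply Theorems \ref{series}, \ref{noncommuting} and \ref{multipliers}.
\end{proof}

We comment on the items in turn. The constant in (1) is optimal, because $pq-qp$ is also the commutator of $p-\frac12$ and $q-\frac12$. The algebra of \cite{GK} has no two orthogonal nonseparable subalgebras. This is witnessed by compact operators, and so the argument says nothing about proper quotients. Item (1) replaces orthogonality by commutation and holds in every quotient.

Algebras with a series are scattered (Lemma 1.6 of \cite{GK}). For length $\omega_1$ they are the fully noncommutative thin-tall algebras of \cite{cb}. Assuming $\diamondsuit$, Hida and Koszmider constructed a nonseparable fully noncommutative scattered algebra whose commutative subalgebras are all separable (Theorem 1.2 of \cite{HK}). They point out that of the earlier nonseparable ZFC examples with the latter property, the one of Popa \cite{popa} is not AF, while those of Akemann and Doner \cite{AD}, obtained in ZFC by Bice and Koszmider \cite{BK}, have $c_0(\omega_1)$ as a quotient. This led them to ask whether, consistently, every nonseparable scattered or AF algebra has a quotient with a nonseparable commutative subalgebra (Question 1.6 of \cite{HK}). The answer is negative:

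\begin{theorem}
There is a nonseparable scattered AF subalgebra of $\B(\ell_2)$ such that all commutative subalgebras of all its quotients are separable.
\end{theorem}
\begin{proof}
Apply Theorem \ref{main} (1) with $\B=\CC$. The algebras are AF by Definition \ref{def-algebra}.
\end{proof}

Items (3) and (4) concern the diversity of thin-tall algebras. In the commutative case Simon and Weese \cite{SW} found two nonisomorphic ones, and Dow and Simon \cite{DS} found $2^{\omega_1}$ by controlling automorphism groups. In the fully noncommutative case Theorem 1.7 of \cite{GK} gives two nonisomorphic algebras, which are however stably isomorphic, and the study of automorphisms is proposed there. The number $2^{\omega_1}$ is the largest possible, since there are no more $C^*$-algebras of density $\omega_1$. As for opposite algebras, Farah and Hirshberg \cite{FH} used $\diamondsuit$ to get a simple AF algebra not isomorphic to its opposite. Our algebras are far from simple, but need no additional axiom.

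We can also describe the lengths at which stability may fail. The statement about $\omega_2$ below is the noncommutative counterpart of a theorem of Juh\'asz and Weiss \cite{JW}.

\begin{theorem}\label{lengths}
For an ordinal $\beta$ the following are equivalent.
\begin{enumerate}
\item Some nonstable $C^*$-algebra has a series of length $\beta$.
\item There are $2^{\omega_1}$ nonstable subalgebras of $\B(\ell_2)$ with series of length $\beta$, no two of which are stably isomorphic.
\item $\beta\geq\omega_1$ and some $C^*$-algebra has a series of length $\beta$.
\end{enumerate}
These conditions hold whenever $\omega_1\leq\beta<\omega_2$. Under the continuum hypothesis they hold for no other $\beta$.
\end{theorem}
\begin{proof}
Combine Lemma \ref{basic} (4) below with Propositions \ref{all-lengths} and \ref{long-nonstable}. For the last sentence, an algebra with a series embeds in $\B(\ell_2)$ by Lemma \ref{basic}, and so the length has cardinality at most $2^\omega$.
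\end{proof}

Two natural strengthenings of Theorem \ref{main} are impossible. Stable isomorphism in (4) cannot be replaced by Morita equivalence, although the two notions agree for separable algebras \cite{BGR}. Also, one cannot prove in ZFC that the multiplier algebra is just the unitization, as it is for the scattered algebra of height two from \cite{mrowka}.

\begin{theorem}\label{limits}
Suppose that $\A$ and $\A'$ have series of length $\omega_1$. Then $\A$ and $\A'$ are strongly Morita equivalent. If $\mathfrak p>\omega_1$, for example under Martin's axiom with $2^\omega>\omega_1$, then $\M(\A)\neq\tilde\A$.
\end{theorem}
\begin{proof}
See Propositions \ref{morita} and \ref{big-corona}.
\end{proof}

We do not know whether a series of length $\omega_2$ consistently exists. Nor do we know whether the algebras of Theorem \ref{main} can be chosen so that none embeds in another.

The following facts will be used throughout. They are essentially contained in \cite{cb, GK}.

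\begin{lemma}\label{basic}
A sequence of ideals satisfying Definition \ref{def-series} (a) is a series if and only if for each $\alpha<\beta$ there is a representation $\pi_\alpha:\A\to\B(\ell_2)$ with kernel $\I_\alpha$ such that $\pi_\alpha[\I_{\alpha+1}]=\K(\ell_2)$. In this case:
\begin{enumerate}
\item Every ideal of $\A$ is one of the $\I_\alpha$.
\item No nonzero quotient of $\A$ is unital.
\item If $L$ is a nonzero separable Hilbert space, then $(\I_\alpha\otimes\K(L))_{\alpha\leq\beta}$ is a series for $\A\otimes\K(L)$, as witnessed by the representations $\pi_\alpha\otimes\id$.
\item If $\beta<\omega_1$, then $\A$ is separable, AF and stable.
\item If $\beta=\omega_1$ and $\gamma<\omega_1$, then a subset of $\A/\I_\gamma$ is separable if and only if it is included in $\I_\alpha/\I_\gamma$ for some $\alpha\in[\gamma,\omega_1)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The equivalence expresses the fact that $\B(\ell_2)$ is the multiplier algebra of $\K(\ell_2)$. Given a proper ideal $\J$, take the largest $\alpha$ with $\I_\alpha\subseteq\J$. Then $\J/\I_\alpha$ meets the simple essential ideal $\I_{\alpha+1}/\I_\alpha$ trivially, which gives (1). For (2), if $\beta$ is a successor, then every nonzero quotient maps onto $\K(\ell_2)$. If $\beta$ is a limit, then in every nonzero quotient the union of the proper ideals is dense. Neither is possible in a unital algebra. Item (3) follows from the equivalence. Item (4) is shown in the introduction of \cite{GK} (cf. Lemma 7.3 of \cite{cb}), and (5) follows from (a) and (4).
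\end{proof}

Several ingredients of the construction come from earlier work. The counting argument in Proposition \ref{luzin} goes back to Luzin. Placing two noncommuting $2\times2$ projections along a Luzin family is the idea of \cite{AD, BK}, and letting two matrix algebras act on different tensor factors is the idea of Lemma 2.3 of \cite{GK}. Scattered algebras are amalgamated from finite-dimensional pieces in \cite{HK}, and a Luzin family is built from finite pieces with the help of a coloring of pairs in \cite{GHK}. What we add is, first, a way of repeating the Luzin pattern in all the representations $\pi_\gamma$ at once. Second, we make the representations $\pi_\alpha$ converge, up to prescribed distortions, at every limit ordinal. The rigidity comes from this convergence.

Section 2 describes the finite-dimensional pieces and Section 3 assembles them. Items (1) and (2) of Theorem \ref{main} are proved in Section 4, and items (3) and (4) in Section 5. Sections 6 and 7 contain the propositions needed for Theorems \ref{lengths} and \ref{limits}.

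Subalgebras are $C^*$-subalgebras, ideals are closed and two-sided, and tensor products are minimal. We write $\tilde\A$ for the unitization, $\M(\A)$ for the multiplier algebra, and $[a,b]$ for $ab-ba$. We have $0\in\N$, and $0$ is not counted as a limit ordinal. A club is a closed unbounded subset of $\omega_1$. The numbering of results in \cite{GK, cb, HK} refers to the arXiv versions.

\section{Finite-dimensional blocks along an ordinal metric}

The set theory behind the construction is the following result of Todorcevic about his function $\bar\rho$, which we denote by $\rho$.

\begin{theorem}[Lemma 3.2.2 of \cite{walks}]\label{rho}
There is a function $\rho:[\omega_1]^2\to\N\setminus\{0\}$ such that for all $\alpha<\beta<\gamma<\omega_1$
\begin{enumerate}
\item $\rho(\alpha,\gamma)\neq\rho(\beta,\gamma)$,
\item $\rho(\alpha,\gamma)\leq\max\{\rho(\alpha,\beta),\rho(\beta,\gamma)\}$,
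\item $\rho(\alpha,\beta)\leq\max\{\rho(\alpha,\gamma),\rho(\beta,\gamma)\}$.
\end{enumerate}
\end{theorem}

Put $\rho(\beta,\beta)=0$ and
$$F_k(\beta)=\{\alpha\leq\beta:\rho(\alpha,\beta)\leq k\}.$$
These sets increase with $k$, their union is $[0,\beta]$, and $|F_k(\beta)|\leq k+1$ by (1). By (2) and (3),
\begin{equation}\label{coherent}
\alpha\in F_k(\beta)\quad\hbox{implies}\quad F_k(\alpha)=F_k(\beta)\cap[0,\alpha].
\end{equation}

\begin{definition}
Let $n_k(\beta)=|F_{k+1}(\beta)|$ and $T_k=\{(m,n):1\leq m<n\leq k+3\}$. For $k\in\N$ and $(m,n)\in T_k$ we call $\beta<\omega_1$
\begin{itemize}
\item $(k,m,n)$-left if $n_k(\beta)=m$,
\item $(k,m,n)$-right if $n_k(\beta)=n$ and there is $\alpha<\beta$ with $\rho(\alpha,\beta)=k+1$ and $n_k(\alpha)=m$,
\item $(k,m,n)$-active if it is $(k,m,n)$-left or $(k,m,n)$-right.
\end{itemize}
\end{definition}

\begin{lemma}\label{active}
Let $k\in\N$ and $\beta<\omega_1$.
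\begin{enumerate}
\item $\beta$ is $(k,m,n)$-left for some $(m,n)\in T_k$.
\item If $\alpha<\beta$ and $\rho(\alpha,\beta)=k+1$, then there is $(m,n)\in T_k$ such that $\alpha$ is $(k,m,n)$-left and $\beta$ is $(k,m,n)$-right.
\item For each $(m,n)\in T_k$ at most one element of $F_k(\beta)$ is $(k,m,n)$-active.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $1\leq n_k(\beta)\leq k+2$, which gives (1). By \eqref{coherent} the function $n_k$ is strictly increasing on $F_{k+1}(\beta)$. So $(m,n)=(n_k(\alpha),n_k(\beta))$ works for (2).

For (3) suppose that $\xi<\eta$ are active elements of $F_k(\beta)$. Since $n_k(\xi)<n_k(\eta)$, the ordinal $\xi$ is left and $\eta$ is right. Hence there is $\alpha<\eta$ with $\rho(\alpha,\eta)=k+1$ and $n_k(\alpha)=m=n_k(\xi)$. Both $\alpha$ and $\xi$ are in $F_{k+1}(\eta)$, so $\alpha=\xi$. But $\rho(\xi,\eta)\leq k$ by \eqref{coherent}, a contradiction.
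\end{proof}

Define finite-dimensional Hilbert spaces by $H_0=\C$ and
$$H_{k+1}=H_k\oplus G_k\oplus\bigoplus_{(m,n)\in T_k}N_{k,m,n},$$
where $G_k$ is a copy of $H_k$ and each $N_{k,m,n}$ is a copy of $\C^2\otimes H_k\otimes H_k$. These spaces inherit standard bases from $\C$ and $\C^2$, and we use them to identify the completion of $\bigcup_kH_k$ with $\ell_2$. Let $P_k$ be the projection onto $H_k$. We regard $\B(H_k)$ as $P_k\B(\ell_2)P_k$. For $T\in\B(\ell_2)$ let $\overline T$ be its entrywise complex conjugate. Put
$$e=\begin{pmatrix}1&0\\0&0\end{pmatrix},\qquad f=\frac12\begin{pmatrix}1&1\\1&1\end{pmatrix},$$
so that $e$ and $f$ are projections and $\|[e,f]\|=1/2$.

Fix positive invertible contractions $R_1,R_2,R_3\in\B(\ell_2)$ such that $R_1$ and $R_2$ have real matrices, only scalars commute with both $R_1$ and $R_2$, and $\overline{R_3}\neq R_3$. For example, $R_1$ can be diagonal with distinct entries from $[1/2,1]$, and $2R_2-1$ can be the projection onto a real vector with no zero coordinate.

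\begin{definition}
A labelling is a sequence $D=(D_\alpha)_{\alpha<\omega_1}$ with values in $\{1,R_1,R_2,R_3,\overline{R_3}\}$ such that $D_\lambda=1$, $D_{\lambda+1}=R_1$ and $D_{\lambda+2}=R_2$ for every limit ordinal $\lambda<\omega_1$.
\end{definition}

Fix a labelling $D$. For $k\in\N$ and $\gamma<\omega_1$ define an isometry $W_{k,\gamma}:H_k\to H_k\oplus G_k$ by
$$W_{k,\gamma}v=\big(Cv,\,(P_k-C^2)^{1/2}v\big),\quad\hbox{where } C=P_kD_\gamma P_k.$$

\begin{definition}\label{def-sigma}
For $\gamma,\xi<\omega_1$ the $*$-homomorphism $\sigma^k_{\gamma,\xi}:\B(H_k)\to\B(H_{k+1})$ is zero if $\gamma\notin F_{k+1}(\xi)$ and is the inclusion if $\gamma=\xi$. If $\gamma\in F_{k+1}(\xi)$ and $\gamma<\xi$, then $\sigma^k_{\gamma,\xi}(t)$ is the direct sum of the following operators:
\begin{enumerate}
\item on $H_k\oplus G_k$, the operator $W_{k,\gamma}tW_{k,\gamma}^*$ if $\rho(\gamma,\xi)=k+1$ and $\xi$ is the least limit ordinal in $F_k(\xi)$ above $\gamma$, and $0$ otherwise;
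\item on $N_{k,m,n}$, the operator $e\otimes t\otimes1$ if $\xi$ is $(k,m,n)$-left, $f\otimes1\otimes t$ if $\xi$ is $(k,m,n)$-right, and $0$ otherwise.
\end{enumerate}
\end{definition}

For a finitely supported function $x:\omega_1\to\B(H_k)$ define $\iota_k(x):\omega_1\to\B(H_{k+1})$ by
$$\iota_k(x)(\gamma)=\sum_{\xi<\omega_1}\sigma^k_{\gamma,\xi}(x(\xi)).$$
Let $\F_{k,\beta}$ be the finite-dimensional $C^*$-algebra of all functions $x:\omega_1\to\B(H_k)$ which vanish outside $F_k(\beta)$, with pointwise operations.

\begin{lemma}\label{blocks}
The map $\iota_k$ is a $*$-homomorphism from $\F_{k,\beta}$ into $\F_{k+1,\beta}$. For $x\in\F_{k,\beta}$ and $\gamma\in F_{k+1}(\beta)$ the operator $\iota_k(x)(\gamma)$ is the direct sum of the following blocks.
\begin{enumerate}
\item The block on $H_k\oplus G_k$ is $x(\gamma)\oplus0$ if $\gamma\in F_k(\beta)$. It is $W_{k,\gamma}x(\mu)W_{k,\gamma}^*$ if $\gamma\notin F_k(\beta)$ and $\mu$ is the least limit ordinal in $F_k(\beta)$ above $\gamma$. In the remaining case it is $0$.
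\item The block on $N_{k,m,n}$ is $e\otimes x(\xi)\otimes1$ if $\xi\in F_k(\beta)$ is above $\gamma$ and $(k,m,n)$-left. It is $f\otimes1\otimes x(\xi)$ if $\xi\in F_k(\beta)$ is above $\gamma$ and $(k,m,n)$-right. If there is no such $\xi$, it is $0$.
\end{enumerate}
\end{lemma}
\begin{proof}
By \eqref{coherent}, for $\xi\in F_k(\beta)$ we have $F_k(\xi)=F_k(\beta)\cap[0,\xi]$ and $F_{k+1}(\xi)=F_{k+1}(\beta)\cap[0,\xi]$. So $\iota_k(x)$ vanishes outside $F_{k+1}(\beta)$. It also follows that if $\gamma\in F_{k+1}(\beta)$ and $\gamma<\xi\in F_k(\beta)$, then $\rho(\gamma,\xi)\leq k+1$, with equality exactly when $\gamma\notin F_k(\beta)$. Now (1) follows from Definition \ref{def-sigma}, and (2) follows from that definition and Lemma \ref{active} (3). Each block is a $*$-homomorphic image of a single coordinate of $x$, so $\iota_k$ is a $*$-homomorphism on $\F_{k,\beta}$.
\end{proof}

\section{The algebra of a labelling}

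For $x\in\F_{k,\beta}$ put $x^k=x$ and $x^{l+1}=\iota_l(x^l)$ for $l\geq k$. Thus $x^l\in\F_{l,\beta}$ and $\|x^l\|\leq\|x\|$. If $\gamma\in F_l(\beta)$, then by Lemma \ref{blocks} the space $H_l$ reduces $x^{l+1}(\gamma)$, and the restriction is $x^l(\gamma)$. So for each $\gamma<\omega_1$ the operators $x^l(\gamma)$ have a strong limit $\hat x(\gamma)\in\B(\ell_2)$. This limit is zero for $\gamma>\beta$, and
\begin{equation}\label{limit}
P_l\hat x(\gamma)=\hat x(\gamma)P_l=x^l(\gamma)\quad\hbox{whenever } l\geq k \hbox{ and } \gamma\in F_l(\beta).
\end{equation}
By \eqref{limit} the map $x\mapsto\hat x$ is a $*$-homomorphism from $\F_{k,\beta}$ into $\prod_{\gamma<\omega_1}\B(\ell_2)$. Denote its range by $\A_{k,\beta}$. The element $\hat x$ does not depend on $\beta$, and it does not change when $x$ is replaced by $x^l$. Using \eqref{coherent} we get
$$\A_{k,\alpha}\subseteq\A_{l,\beta}\quad\hbox{whenever }\alpha\leq\beta\hbox{ and } l\geq\max\{k,\rho(\alpha,\beta)\}.$$
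So these finite-dimensional algebras form a directed family.

\begin{definition}\label{def-algebra}
Let $\A^\circ$ be the union of all the algebras $\A_{k,\beta}$, and let $\A^D$ be its norm closure. Put $\I_0=\{0\}$, and for $0<\gamma\leq\omega_1$ let $\I_\gamma$ be the closure of $\bigcup\{\A_{k,\beta}:k\in\N,\ \beta<\gamma\}$. For $\gamma<\omega_1$ define $\pi_\gamma:\A^D\to\B(\ell_2)$ by $\pi_\gamma(a)=a(\gamma)$.
\end{definition}

\begin{lemma}\label{norm}
Suppose that $x\in\F_{k,\beta}$. Then
\begin{enumerate}
\item $\pi_\beta(\hat x)=x^l(\beta)=x(\beta)$ for all $l\geq k$,
\item $\|x^l(\xi)\|\geq\|x(\xi)\|$ for all $l\geq k$ and $\xi<\omega_1$,
\item $\|\pi_\gamma(\hat x)\|=\max\{\|x(\xi)\|:\xi\geq\gamma\}$ for all $\gamma<\omega_1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Item (1) follows from Lemma \ref{blocks}, as $F_l(\beta)$ has no element above $\beta$. Item (2) follows from \eqref{limit}.

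The algebra $\F_{k,\beta}$ is a direct sum of simple algebras indexed by $F_k(\beta)$. So for (3) it is enough to consider a nonzero $x$ supported at a single $\xi$, and to check that $\pi_\gamma(\hat x)\neq0$ if and only if $\gamma\leq\xi$. Such an $x$ is in $\F_{k,\xi}$, which settles the case $\gamma\geq\xi$. If $\gamma<\xi$, take $l\geq\max\{k,\rho(\gamma,\xi)\}$ and use Lemma \ref{active} (1) to find $(m,n)$ such that $\xi$ is $(l,m,n)$-left. By Lemma \ref{blocks} and \eqref{limit}, the operator $\pi_\gamma(\hat x)$ acts on $N_{l,m,n}$ as $e\otimes x(\xi)\otimes1\neq0$.
\end{proof}

\begin{theorem}\label{series}
The sequence $(\I_\gamma)_{\gamma\leq\omega_1}$ is an elementary essential composition series for $\A^D$, as witnessed by the representations $\pi_\gamma$. In particular, $\pi_0$ embeds $\A^D$ in $\B(\ell_2)$.
\end{theorem}
\begin{proof}
Clearly $\I_\gamma\subseteq\ker\pi_\gamma$. Given $x\in\F_{k,\beta}$, let $y\in\F_{k,\beta}$ vanish below $\gamma$ and agree with $x$ elsewhere. Then $\hat x-\hat y\in\I_\gamma$ by \eqref{coherent}, and $\|\hat y\|\leq\|y\|=\|\pi_\gamma(\hat x)\|$ by Lemma \ref{norm} (3). By density, $\mathrm{dist}(a,\I_\gamma)\leq\|\pi_\gamma(a)\|$ for all $a\in\A^D$. So $\I_\gamma=\ker\pi_\gamma$, and in particular $\I_\gamma$ is an ideal.

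The union of the algebras $\A_{k,\gamma}$ for $k\in\N$ is dense in $\I_{\gamma+1}$, and $\pi_\gamma[\A_{k,\gamma}]=\B(H_k)$ by Lemma \ref{norm} (1). Hence $\pi_\gamma[\I_{\gamma+1}]=\K(\ell_2)$. Condition (a) of Definition \ref{def-series} is immediate, so Lemma \ref{basic} applies.
\end{proof}

\begin{lemma}\label{opposite}
The opposite algebra of $\A^D$ is isomorphic to $\A^{\overline D}$, where $\overline D$ is the labelling $(\overline{D_\alpha})_{\alpha<\omega_1}$.
\end{lemma}
\begin{proof}
All the data in Definition \ref{def-sigma} have real matrices, except for the isometries $W_{k,\gamma}$, which conjugation turns into the isometries defined from $\overline D$. So coordinatewise conjugation $a\mapsto\overline a$ maps $\A^D$ onto $\A^{\overline D}$. The map $a\mapsto\overline a^{\,*}$ is then a linear $*$-preserving bijection which reverses products.
\end{proof}

\section{The noncommutativity and the nonstability}

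In this section $\A=\A^D$ for an arbitrary labelling $D$. If $\gamma\leq\alpha<\omega_1$, then $\pi_\alpha$ factors through $\A/\I_\gamma$, and we use the same symbol for the induced representation.

\begin{proposition}\label{luzin}
Suppose that $X,Y\subseteq\A^\circ$ and $r>0$, and that for arbitrarily large $\xi<\omega_1$ there are $a\in X$ and $b\in Y$ with $\|\pi_\xi(a)\|,\|\pi_\xi(b)\|>r$. Then for every $\gamma<\omega_1$ there are $a\in X$ and $b\in Y$ such that $\|\pi_\gamma([a,b])\|>r^2/2$.
\end{proposition}
\begin{proof}
By Lemma \ref{norm} (3), for uncountably many $\alpha>\gamma$ there are $k_\alpha\in\N$, $\alpha'<\omega_1$ and $x_\alpha\in\F_{k_\alpha,\alpha'}$ such that $\hat x_\alpha\in X$ and $\|x_\alpha(\alpha)\|>r$. Choose a countably infinite set $U$ of such ordinals on which $k_\alpha$ has a constant value $i$. Similarly, there are $\beta>\sup U$ and $y\in\F_{j,\beta'}$, for some $j$ and $\beta'$, such that $\hat y\in Y$ and $\|y(\beta)\|>r$.

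As $\rho(\cdot,\beta)$ is injective, there is $\alpha\in U$ with $\rho(\alpha,\beta)=k+1$ for some $k\geq\max\{i,j,\rho(\gamma,\beta)\}$. Write $x=x_\alpha$. Since $x(\alpha)$ and $y(\beta)$ are nonzero, we have $\alpha\in F_k(\alpha')$ and $\beta\in F_k(\beta')$. By \eqref{coherent},
$$\gamma\in F_{k+1}(\beta)\cap[0,\alpha]=F_{k+1}(\alpha),$$
and so $\gamma$ belongs to both $F_{k+1}(\alpha')$ and $F_{k+1}(\beta')$.

By Lemma \ref{active} (2) there is $(m,n)\in T_k$ such that $\alpha$ is $(k,m,n)$-left and $\beta$ is $(k,m,n)$-right. By Lemma \ref{blocks} (2) and \eqref{limit}, the space $N_{k,m,n}$ reduces $\pi_\gamma(\hat x)$ and $\pi_\gamma(\hat y)$, and the restrictions are
$$e\otimes x^k(\alpha)\otimes1\qquad\hbox{and}\qquad f\otimes1\otimes y^k(\beta).$$
Their commutator is $[e,f]\otimes x^k(\alpha)\otimes y^k(\beta)$, whose norm exceeds $r^2/2$ by Lemma \ref{norm} (2).
\end{proof}

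\begin{theorem}\label{noncommuting}
Suppose that $\B$ and $\CC$ are nonseparable subalgebras of $\A/\I_\gamma$ and $\varepsilon>0$. Then there are projections $p\in\B$ and $q\in\CC$ with $\|[p,q]\|>1/2-\varepsilon$.
\end{theorem}
\begin{proof}
Subalgebras of scattered algebras have real rank zero (see Theorem 2.2 of \cite{HK}), so $\B$ and $\CC$ are the closed spans of their projections. By Lemma \ref{basic} (5), for each $\xi\in[\gamma,\omega_1)$ there are projections $p_\xi\in\B$ and $q_\xi\in\CC$ with $\|\pi_\xi(p_\xi)\|=\|\pi_\xi(q_\xi)\|=1$.

Let $0<\delta<1$. Choose $a_\xi,b_\xi\in\A^\circ$ whose images in $\A/\I_\gamma$ are at distance less than $\delta$ from $p_\xi$ and $q_\xi$, respectively. Proposition \ref{luzin} with $r=1-\delta$ gives $\xi$ and $\eta$ such that $\|\pi_\gamma([a_\xi,b_\eta])\|>(1-\delta)^2/2$. Hence
$$\|[p_\xi,q_\eta]\|>(1-\delta)^2/2-2(2\delta+\delta^2),$$
which is enough if $\delta$ is small.
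\end{proof}

\begin{theorem}\label{multipliers}
Suppose that $\B$ is a nonseparable subalgebra of $\A/\I_\gamma$. For every $T\in\M(\B)$ there is $\lambda\in\C$ such that $(T-\lambda)\B\subseteq\ker\pi_\alpha$ for all sufficiently large $\alpha<\omega_1$. Consequently $\B$ is not stable.
\end{theorem}
\begin{proof}
We may assume that $T$ is self-adjoint. For $\alpha\in[\gamma,\omega_1)$ put $\J_\alpha=\B\cap\ker\pi_\alpha$. This is a separable, hence proper, ideal of $\B$. Let $T_\alpha$ be the multiplier of $\B/\J_\alpha$ induced by $T$. The spectra of the $T_\alpha$ form a decreasing $\omega_1$-sequence of nonempty compact subsets of $\R$, so they are eventually equal to one set $Z$.

Suppose that $Z$ has more than one point. Take continuous $g,h:\R\to\R$ with $gh=0$, neither of which vanishes identically on $Z$. The closures of $g(T)\B g(T)$ and $h(T)\B h(T)$ are orthogonal subalgebras of $\B$. As $g(T_\alpha)\neq0\neq h(T_\alpha)$ for every $\alpha$, neither of them is included in any $\J_\alpha$. So both are nonseparable, contrary to Theorem \ref{noncommuting}. Thus $Z=\{\lambda\}$, and $T_\alpha=\lambda$ for large $\alpha$.

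The map $T\mapsto\lambda$ is a character of $\M(\B)$. The multiplier algebra of a nonzero stable algebra contains a unital copy of $\B(\ell_2)$, and so has no characters.
\end{proof}

\section{The rigidity}

So far the blocks on $H_k\oplus G_k$ have played no role. Their purpose is the next lemma, which will allow us to recover the labelling from the algebra.

\begin{lemma}\label{convergence}
Suppose that $(\alpha_n)_{n\in\N}$ is a strictly increasing sequence of countable ordinals with supremum $\delta$, and that $D_{\alpha_n}=R$ for all $n$. Then for every $a\in\I_{\delta+1}$
$$\pi_{\alpha_n}(a)\longrightarrow R\,\pi_\delta(a)\,R$$
in the weak operator topology.
\end{lemma}
\begin{proof}
By density we may assume that $a\in\bigcup_k\A_{k,\delta}$, and it is enough to test the convergence on unit vectors $v,w\in\bigcup_kH_k$. Take any $k$ so large that $v,w\in H_k$ and $a=\hat x$ for some $x\in\F_{k,\delta}$. Choose $\eta<\delta$ such that $F_k(\delta)$ has no element strictly between $\eta$ and $\delta$.

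Let $\eta<\alpha<\delta$ and $\rho(\alpha,\delta)=l+1$. Then $l\geq k$ and $\alpha\in F_{l+1}(\delta)\setminus F_l(\delta)$. Let $\mu$ be the least limit ordinal in $F_l(\delta)$ above $\alpha$. It exists because $\delta$ is a limit ordinal. By Lemma \ref{blocks} (1) the block of $x^{l+1}(\alpha)$ on $H_l\oplus G_l$ is $W_{l,\alpha}x^l(\mu)W_{l,\alpha}^*$. Compressing it to $H_l$ and using \eqref{limit} we get
\begin{equation}\label{step}
P_l\pi_\alpha(a)P_l=(P_lD_\alpha P_l)\,\pi_\mu(a)\,(P_lD_\alpha P_l).
\end{equation}

Next we claim that
\begin{equation}\label{walk}
P_k\pi_\nu(a)P_k=\pi_\delta(a)\quad\hbox{for every limit ordinal }\nu\in(\eta,\delta].
\end{equation}
We use induction on $\rho(\nu,\delta)$. For $\nu=\delta$ this holds by Lemma \ref{norm} (1). If $\nu<\delta$, apply \eqref{step} to $\alpha=\nu$. Since $D_\nu=1$, it gives $P_k\pi_\nu(a)P_k=P_k\pi_\mu(a)P_k$ for a limit ordinal $\mu\in(\eta,\delta]$ with $\rho(\mu,\delta)<\rho(\nu,\delta)$. This proves the claim.

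Now let $\alpha_n>\eta$, and take $l$ and $\mu$ as above for $\alpha=\alpha_n$. By \eqref{step} and \eqref{walk},
\begin{align*}
\langle\pi_{\alpha_n}(a)v,w\rangle&=\langle\pi_\mu(a)P_lRv,P_lRw\rangle,\\
\langle R\pi_\delta(a)Rv,w\rangle&=\langle\pi_\mu(a)P_kRv,P_kRw\rangle.
\end{align*}
As $l\geq k$, these numbers differ by at most
$$\|a\|\,\big(\|(1-P_k)Rv\|+\|(1-P_k)Rw\|\big).$$
This bound holds for all but finitely many $n$, and it tends to $0$ as $k\to\infty$.
\end{proof}

In the next theorem primes mark the objects associated with $D'$.

\begin{theorem}\label{rigid}
Suppose that $D$ and $D'$ are labellings, $\gamma,\gamma'<\omega_1$, $L$ and $L'$ are nonzero separable Hilbert spaces, and
$$\Phi:(\A^D/\I_\gamma)\otimes\K(L)\to(\A^{D'}/\I'_{\gamma'})\otimes\K(L')$$
is an isomorphism. Put $\theta_\alpha=\pi_\alpha\otimes\id$ and $\theta'_\alpha=\pi'_\alpha\otimes\id$. Then there is a unitary $w:L\to L'$ such that for all sufficiently large $\alpha<\omega_1$ we have $D_\alpha=D'_\alpha$ and
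$$\theta'_\alpha(\Phi(a))=(1\otimes w)\,\theta_\alpha(a)\,(1\otimes w)^*\quad\hbox{for all } a.$$
\end{theorem}
\begin{proof}
By Lemma \ref{basic} the proper ideals of the domain of $\Phi$, in increasing order, are $\ker\theta_{\gamma+\alpha}$ for $\alpha<\omega_1$, and similarly for the range. Put $\alpha_0=(\gamma+\gamma')\cdot\omega$. For $\alpha\geq\alpha_0$ we have $\gamma+\alpha=\alpha=\gamma'+\alpha$, so $\Phi$ maps $\ker\theta_\alpha$ onto $\ker\theta'_\alpha$. Hence it induces an isomorphism between the ranges of $\theta_\alpha$ and $\theta'_\alpha$, which maps the compact operators onto the compact operators. On the compact operators this isomorphism is implemented by a unitary, and the same unitary implements it everywhere because they form an essential ideal. So for $\alpha\geq\alpha_0$ there are unitaries $u_\alpha:\ell_2\otimes L\to\ell_2\otimes L'$ with
\begin{equation}\label{spatial}
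\theta'_\alpha(\Phi(a))=u_\alpha\theta_\alpha(a)u_\alpha^*\quad\hbox{for all } a.
\end{equation}

The strong operator topology on the set of all unitaries from $\ell_2\otimes L$ to $\ell_2\otimes L'$ is separable and metrizable, and on this set strong convergence implies strong convergence of the adjoints. Call $\alpha\geq\alpha_0$ typical if for every neighbourhood $O$ of $u_\alpha$ the set
$$Z(\alpha,O)=\{\beta\in[\alpha_0,\omega_1):u_\beta\in O,\ D_\beta=D_\alpha,\ D'_\beta=D'_\alpha\}$$
is uncountable. There is a countable base and there are only finitely many labels, so all but countably many $\alpha$ are typical.

Fix a typical $\alpha$ and a decreasing base $(O_n)_{n\in\N}$ of neighbourhoods of $u_\alpha$. The limit ordinals $\delta$ in which every $Z(\alpha,O_n)\cap\delta$ is cofinal form a club $C_\alpha$. Given $\delta\in C_\alpha$, choose $\beta_n\in Z(\alpha,O_n)$ strictly increasing to $\delta$. Then $u_{\beta_n}^*\to u_\alpha^*$ strongly. Write $R=D_\alpha\otimes1$ and $R'=D'_\alpha\otimes1$.

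Let $a\in\ker\theta_{\delta+1}$, so that $\Phi(a)\in\ker\theta'_{\delta+1}$. Lemma \ref{convergence} extends to tensor products by linearity and density. So $\theta_{\beta_n}(a)\to R\theta_\delta(a)R$ and $\theta'_{\beta_n}(\Phi(a))\to R'\theta'_\delta(\Phi(a))R'$ weakly. Applying \eqref{spatial} to $\beta_n$ and to $\delta$ we obtain
$$R'u_\delta\,z\,u_\delta^*R'=u_\alpha R\,z\,Ru_\alpha^*,$$
where $z=\theta_\delta(a)$ can be any compact operator. Thus $Y=(u_\alpha R)^{-1}R'u_\delta$ satisfies $YzY^*=z$ for every rank one projection $z$, and so $Y$ is a scalar $\lambda$ of modulus one. This means that
$$u_\delta\,(u_\delta^*R'u_\delta)=(\lambda u_\alpha)\,R.$$
By the uniqueness of the polar decomposition of an invertible operator, $u_\delta=\lambda u_\alpha$ and $u_\delta^*R'u_\delta=R$.

Any two of the clubs $C_\alpha$ intersect. It follows that there is one unitary $u$ such that for every typical $\alpha$ the operator $u_\alpha$ is a scalar multiple of $u$ and
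\begin{equation}\label{labels}
u(D_\alpha\otimes1)=(D'_\alpha\otimes1)u.
\end{equation}
For each $i\in\{1,2\}$ there is a typical $\alpha$ with $D_\alpha=D'_\alpha=R_i$. So the matrix entries of $u$ with respect to orthonormal bases of $L$ and $L'$ commute with $R_1$ and $R_2$, and hence are scalars. That is, $u=1\otimes w$. The theorem now follows from \eqref{spatial} and \eqref{labels}.
\end{proof}

\begin{theorem}\label{family}
There are labellings $D^\xi$ for $\xi<2^{\omega_1}$ such that the algebras $\A_\xi=\A^{D^\xi}$ satisfy (3) and (4) of Theorem \ref{main}.
\end{theorem}
\begin{proof}
Split the countable limit ordinals into $\omega_1$ uncountable pieces, and list the nonempty unions of pieces without repetition as $(S_\xi)_{\xi<2^{\omega_1}}$. Put $D^\xi_{\lambda+3}=R_3$ for $\lambda\in S_\xi$, and let all other labels not prescribed by the definition of a labelling be $1$.

If $\xi\neq\eta$, then $D^\xi$ and $D^\eta$ differ at uncountably many places. For all $\xi$ and $\eta$ the same is true of $D^\xi$ and $\overline{D^\eta}$, since the latter never takes the value $R_3$. So (4) follows from Lemma \ref{opposite} and Theorem \ref{rigid} with $L=L'=\ell_2$.

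If $\Phi$ is an automorphism of $\A_\xi/\I_\gamma$, then Theorem \ref{rigid} with $L=L'=\C$ gives $\alpha<\omega_1$ such that $\Phi(a)-a\in\I_\alpha/\I_\gamma$ for every $a$. This is (3).
\end{proof}

\section{Longer composition series}

We need a way of placing one series on top of another. For $\CC=\K(L)$ the operation below is the passage from $\A$ to $\tilde\A\otimes\K(\ell_2)$ used in \cite{cb, GK}.

\begin{lemma}\label{star}
Suppose that $\A$ has a series $(\I_\alpha)_{\alpha\leq\beta}$ with $\beta>0$, that $L$ is a nonzero separable Hilbert space, and that $\CC\subseteq\B(L)$ has a series of length $\gamma$. Then
$$\A\star\CC=\A\otimes\K(L)+1\otimes\CC\subseteq\tilde\A\otimes\B(L)$$
is a $C^*$-algebra with a series of length $\beta+\gamma$, whose $\alpha$-th term is $\I_\alpha\otimes\K(L)$ for $\alpha\leq\beta$.
\end{lemma}
\begin{proof}
As $\A\otimes\K(L)$ is an ideal of $\tilde\A\otimes\B(L)$, the sum is a $C^*$-algebra. The character of $\tilde\A$ which annihilates $\A$ induces a surjection $q:\A\star\CC\to\CC$ with kernel $\A\otimes\K(L)$. The preimages under $q$ of the terms of the series of $\CC$ will be the terms from the $\beta$-th on.

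Let $\alpha<\beta$ and extend $\pi_\alpha$ unitally to $\tilde\A$. By Lemma \ref{basic} (2) we have $1\notin\pi_\alpha[\A]$, so the above character factors through $\pi_\alpha$. Hence the kernel of $\pi_\alpha\otimes\id$ on $\A\star\CC$ is included in $\ker q$, and so it equals $\I_\alpha\otimes\K(L)$. Also, $\pi_\alpha\otimes\id$ maps $\I_{\alpha+1}\otimes\K(L)$ onto the compact operators. So Lemma \ref{basic} applies.
\end{proof}

\begin{proposition}\label{all-lengths}
For every $\beta<\omega_2$ there is a $C^*$-algebra with a series of length $\beta$.
\end{proposition}
\begin{proof}
We use induction on $\beta$. The cases $\beta\leq1$ are trivial, and $\A\mapsto\A\star\K(\ell_2)$ handles the successor step. Let $\beta$ be a limit ordinal of cofinality $\kappa\leq\omega_1$. Choose a continuous increasing sequence $(\beta_i)_{i<\kappa}$ cofinal in $\beta$, such that $\beta_0=1$ and $\beta_{i+1}=\beta_i+\gamma_i+1$ for some $\gamma_i$. By the inductive hypothesis there are algebras $\CC_i\subseteq\B(\ell_2)$ with series of length $\gamma_i$.

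We construct $\sigma$-unital stable algebras $\E_i$ with series of length $\beta_i$, such that $\E_i$ is the $\beta_i$-th term of the series of $\E_j$ whenever $i<j$. Let $\E_0=\K(\ell_2)$ and
$$\E_{i+1}=(\E_i\star\CC_i)\star\K(\ell_2).$$
This is the tensor product of a unital algebra with $\K(\ell_2)$, so it is $\sigma$-unital and stable. Its series has length $\beta_{i+1}$. The $\beta_i$-th term is $\E_i\otimes\K(\ell_2)\otimes\K(\ell_2)$, which we identify with the stable algebra $\E_i$.

At a limit $j\leq\kappa$ let $\E_j$ be the inductive limit of the $\E_i$ for $i<j$. The series of these algebras, followed by $\E_j$, form a series for $\E_j$. Indeed, the annihilator of $\I_{\alpha+1}/\I_\alpha$ in $\E_j/\I_\alpha$ is an ideal which meets $\E_i/\I_\alpha$ trivially for all large $i<j$, so it is zero. If $j<\kappa$, then $j$ is countable, and an inductive limit of a sequence of $\sigma$-unital stable algebras is $\sigma$-unital and stable by Corollary 4.1 of \cite{HR}. So the construction continues, and $\E_\kappa$ has a series of length $\beta$.
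\end{proof}

\begin{proposition}\label{long-nonstable}
Condition (3) of Theorem \ref{lengths} implies condition (2).
\end{proposition}
\begin{proof}
Write $\beta=\omega_1+\gamma$. Dividing an algebra with a series of length $\beta$ by the $\omega_1$-th term, we obtain an algebra $\CC$ with a series of length $\gamma$. Represent $\CC$ faithfully and nondegenerately on a separable Hilbert space $L_0$, with $L_0=\{0\}$ if $\gamma=0$. Let it act on $L=L_0\oplus\C$, as zero on the second summand. Put $\E_\xi=\A_\xi\star\CC$, where the $\A_\xi$ are as in Theorem \ref{family}.

Each $\E_\xi$ has a series of length $\beta$, and so embeds in $\B(\ell_2)$. The $\omega_1$-th term of the series of $\E_\xi\otimes\K(\ell_2)$ is isomorphic to $\A_\xi\otimes\K(\ell_2)$. Isomorphisms preserve series by Lemma \ref{basic} (1), so no two of the $\E_\xi$ are stably isomorphic.

To see that $\E=\E_\xi$ is not stable, we find a character of $\M(\E)$. For $\alpha<\omega_1$ extend $\pi_\alpha$ to $\M(\A_\xi)$, and extend $\theta_\alpha=\pi_\alpha\otimes\id$ to $\M(\E)$. Every $T\in\M(\E)$ acts as a multiplier of the ideal $\A_\xi\otimes\K(L)$. So it has matrix entries $T_{i,j}\in\M(\A_\xi)$ with respect to an orthonormal basis of $L$, and the entries of $\theta_\alpha(T)$ are $\pi_\alpha(T_{i,j})$. There are countably many entries, so by Theorem \ref{multipliers} there is $\chi(T)\in\B(L)$ such that
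$$\theta_\alpha(T)=1\otimes\chi(T)\quad\hbox{for all sufficiently large }\alpha<\omega_1.$$
The map $\chi$ is a unital $*$-homomorphism. It vanishes on $\A_\xi\otimes\K(L)$ and sends $1\otimes c$ to $c$ for $c\in\CC$. Hence $\CC=\chi[\E]$ is an ideal of $\chi[\M(\E)]$. It follows that $L_0$, the closed span of $\CC L$, reduces $\chi[\M(\E)]$. Restricting $\chi$ to the one-dimensional complement of $L_0$ gives the character.
\end{proof}

\section{Morita equivalence and multipliers}

In this section $\A$ is an arbitrary $C^*$-algebra with a series $(\I_\alpha)_{\alpha\leq\omega_1}$, and the $\pi_\alpha$ are as in Lemma \ref{basic}. We will use the following theorem (\cite{MP}, see also Chapter 7 of \cite{lance}): if $X$ is a countably generated full Hilbert module over a $\sigma$-unital algebra $\B$, then $\bigoplus_{n\in\N}X\cong\bigoplus_{n\in\N}\B$.

\begin{proposition}\label{morita}
Any two $C^*$-algebras with series of length $\omega_1$ are strongly Morita equivalent.
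\end{proposition}
\begin{proof}
Projections lift from quotients of separable AF algebras. So there are projections $p_\alpha\in\I_{\alpha+1}$ such that $\pi_\alpha(p_\alpha)$ has rank one. By Lemma \ref{basic} (1), $p_\alpha$ generates $\I_{\alpha+1}$ as an ideal. Let $e_{\xi,\eta}$ be the matrix units of $\K(\ell_2(\omega_1))$, and for $0<\beta\leq\omega_1$ put
$$\B_\beta=\overline{\mathrm{span}}\,\{p_\xi ap_\eta\otimes e_{\xi,\eta}:a\in\A,\ \xi,\eta<\beta\}.$$
Then $\B_{\omega_1}$ is a full corner of $\A\otimes\K(\ell_2(\omega_1))$, and so it is strongly Morita equivalent to $\A$. It is enough to show that $\B_{\omega_1}$ does not depend on $\A$ up to isomorphism.

For $0<\beta<\omega_1$ consider the right Hilbert $\B_\beta$-module
$$X_\beta=\overline{\mathrm{span}}\,\{p_\beta ap_\eta\otimes e_{\beta,\eta}:a\in\A,\ \eta<\beta\}.$$
Both $X_\beta$ and $\B_\beta$ are separable. The module is full, because for $\xi,\eta<\beta$ the closed span of $p_\xi\A p_\beta\A p_\eta$ is $p_\xi\I_{\beta+1}p_\eta=p_\xi\A p_\eta$. Its algebra of compact operators $\K(X_\beta)$ is $p_\beta\I_\beta p_\beta$. Moreover $p_\beta\A p_\beta=p_\beta\I_\beta p_\beta+\C p_\beta$. Hence $\B_{\beta+1}$ is the linking algebra of $X_\beta$ with a unit adjoined to the corner $\K(X_\beta)$.

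For $\alpha<\beta$ the projection $\pi_\alpha(p_\beta)$ has infinite rank, as $p_\beta\notin\I_{\alpha+1}$. Restricting the $\pi_\alpha$ to these ranges, we see that $(p_\beta\I_\alpha p_\beta)_{\alpha\leq\beta}$ is a series for $\K(X_\beta)$. So this algebra is stable by Lemma \ref{basic} (4). Therefore there are adjointable isometries $s_n$ on $X_\beta$ with $\sum_ns_ns_n^*=1$ strictly. By the theorem quoted above,
$$X_\beta\cong\bigoplus_{n\in\N}X_\beta\cong\bigoplus_{n\in\N}\B_\beta.$$

Let the algebras $\B'_\beta$ be obtained in the same way from another algebra $\A'$. By the above, every isomorphism $\B_\beta\to\B'_\beta$ extends to an isomorphism $\B_{\beta+1}\to\B'_{\beta+1}$. Since $\B_1\cong\C\cong\B'_1$ and both chains are continuous, transfinite recursion gives $\B_{\omega_1}\cong\B'_{\omega_1}$.
\end{proof}

Recall that $\mathfrak p>\omega_1$ means that every family of $\omega_1$ subsets of $\N$ with infinite finite intersections has an infinite pseudointersection. It implies $\mathfrak b>\omega_1$, that is, any $\omega_1$ functions in $\N^\N$ are eventually dominated by a single function. The next proof is a standard application of these facts.

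\begin{proposition}\label{big-corona}
If $\mathfrak p>\omega_1$, then $\M(\A)\neq\tilde\A$.
\end{proposition}
\begin{proof}
Identify $\A$ with $\pi_0[\A]$. Let $X\subseteq\A$ be dense of cardinality $\omega_1$, and let $V$ be a countable dense subset of the unit sphere of $\ell_2$. For a finite $F\subseteq X$ the operator $\sum_{a\in F}a^*a$ is not invertible, as $1\notin\A$. So the sets
$$\Big\{v\in V:\sum_{a\in F}\|av\|^2<2^{-n}\Big\}$$
are infinite, and they form a downward directed family. Enumerating a pseudointersection, we get unit vectors $v_n$ such that $av_n\to0$ for all $a\in\A$. In particular $v_n\to0$ weakly, since $\K(\ell_2)\subseteq\A$. After passing to a subsequence and perturbing it by a norm null sequence, we may assume that the $v_n$ are orthonormal. Using $\mathfrak b>\omega_1$, pass to a further subsequence so that $\sum_n\|av_n\|^2<\infty$ for every $a\in X$.

Let $T$ be the projection onto the closed span of the $v_n$. Then $aT$ is compact for $a\in X$. Hence $aT$ and $Ta$ are compact for all $a\in\A$, and so $T\in\M(\A)$. Suppose that $T=\lambda+b$ with $\lambda\in\C$ and $b\in\A$. From $Tv_n=v_n$ and $bv_n\to0$ we get $\lambda=1$. But then the image of $-b$ is a unit of $\A/\K(\ell_2)$, contrary to Lemma \ref{basic} (2).
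\end{proof}

\end{document}
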